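\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\res}{\mathrm{res}}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Spectral expansion via a bounded theta kernel]{The square of a degenerate Eisenstein series via a bounded theta kernel}
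\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularized spectral expansion of Dobrowolski, Jana and Nunes for the square of a maximal degenerate Eisenstein series on $\GL_n$, $n\ge3$. Correcting the theta series of $2\times n$ matrices by three explicit terms leaves a bounded function on $\GL_2$. The expansion is the $L^2$-decomposition of this function, integrated over the diagonal torus. No contour is shifted, and the identity holds pointwise as well as in the sense of distributions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $F$ be a number field, let $n\ge3$, and let $E$ be a maximal degenerate Eisenstein series on $\PGL_n$ at the central point. Integrating $|E|^2$ against the square of a cusp form produces a second moment of Rankin--Selberg $L$-functions. To evaluate this moment one wants to decompose $|E|^2$ spectrally. Since $|E|^2$ is not even integrable, some terms must be removed first.

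Zhang \cite{Zh} tested such squares against cusp forms and incomplete Eisenstein series, and Jana \cite{Ja} found a term whose removal makes $|E|^2$ integrable. The complete expansion is due to Dobrowolski, Jana and Nunes \cite{DJN}, whose proof is the only earlier one we know. It uses Fourier--Whittaker expansions on $\GL_n$ to obtain a formula far from the central point. It then returns by two contour shifts, which rely on Boisseau's results \cite{Bo} on the poles, zeros and growth of discrete Eisenstein series. Further arguments identify the residues and show that the remaining poles cancel, with special care for $n=3$ and $n=4$.

We avoid these steps by applying the spectral theorem near the central point. The main tools are Poisson summation and the $L^2$-theory of $\PGL_2$. About Eisenstein series on $\GL_n$ we quote only the basic facts needed to state the theorem.

\subsection{Main theorem}

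For $\Phi\in\mathcal S(\A^n)$ let $f_s=f_{s,\Phi}$ be the section \eqref{eq:f}, put $f=f_0$, and let $\M$ be the standard intertwiner. The remaining notation is defined in \S\ref{sec:notation} and is normalized as in \cite{DJN}.

\begin{thmA}\label{thm}
Let $S$ be a finite set of places containing the archimedean and ramified ones, and let $\Phi=\Phi_S\otimes\bigotimes_{v\notin S}\1_{\mathfrak o_v^n}$. The limits
\[
\mathbf E=\lim_{s\to0}\big(\Eis(\bar f f_s)+\Eis(\M\bar f\cdot\M f_s)\big),\quad
\mathbf F=\lim_{s\to0}\big(\Eis(\bar f\cdot\M f_s)+\Eis(\M\bar f\cdot f_s)\big)
\]
exist, and
\begin{multline*}
|\Eis(f)|^2=\mathbf E+\mathbf F
+\V\sum_\sigma\frac{L^S(\frac{n-1}2,\sigma)L^S(\frac12,\sigma)}{\sqrt{L^S(1,\sigma,\mathrm{Ad})}}
\sum_{\varphi\in\B(\1_{n-2}\boxplus\sigma)}\Eis(\bar\varphi,0)\P_S(\varphi,f)\\
+\V\sum_\chi\int_{i\R}\frac{\prod_\pm L^S(\frac{n-1}2\pm z,\chi^{\pm1})L^S(\frac12\pm z,\chi^{\pm1})}{L^S(1+2z,\chi^2)}\\
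\times\sum_{\varphi\in\B(\1_{n-2}\boxplus\chi\boxplus\chi^{-1})}\Eis(\bar\varphi,(0,-z,z))\P_S(z,\varphi,f)\,dz,
\end{multline*}
both pointwise and as Schwartz distributions on $[\PGL_n]$. Here $\sigma$ is cuspidal on $\PGL_2$, $\chi$ is a Hecke character trivial on $\R_+$, and $\sigma,\chi,\varphi$ are unramified outside $S$. For $n=3$ and $\chi=1$, the apparent singularity at $z=0$ is removable.
\end{thmA}

\begin{rmk}
We sum over $\varphi$ one $K$-type at a time, where $K$ is the standard maximal compact subgroup. Each type contributes a finite sum that is independent of the basis. We prove that the whole expansion then converges absolutely, with a majorant of moderate growth.
\end{rmk}

\begin{rmk}
The distributional assertion is the main theorem of \cite{DJN}, the first theorem of their \S1.2. Their test functions are spherical outside $S$, so ramified data contribute nothing. They apply the theorem, with particular test vectors, to a second moment asymptotic. We do not revisit that application.
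\end{rmk}

\subsection{Proof ideas of Theorem \ref{thm}}

A product of two maximal degenerate Eisenstein series is the integral, over the diagonal torus of $\GL_2$, of the theta series $\theta$ of $2\times n$ matrices. Let $\theta_1$ be the part of $\theta$ coming from matrices of rank one, and let $\theta_1^\vee$ be the rank one part after Poisson summation. These two have the same asymptotic value $R$, at opposite ends of the center. As a result,
\[
\kappa=\theta-\theta_1-\theta_1^\vee+R
\]
is bounded and decays in both central directions. This is the key observation.

The torus integral of $\theta-\kappa$ is $\mathbf E$. In the torus integral of $\kappa$, the constant terms along the two Borel subgroups containing the torus give $\mathbf F$, and the generic spectrum gives the rest. Both $\mathbf E$ and $\mathbf F$ arise as convergent integrals, which explains their regularity.

Several ingredients are borrowed. The setting is a seesaw in the sense of Kudla \cite{Ku}. The relevance of theta correspondence is mentioned, though not used, in the introduction of \cite{DJN}, with reference to \cite[\S2.2]{MWZ}. The unfolding in \S\ref{sec:spectral} is essentially that of Hazan \cite{Ha} for cusp forms, following Ginzburg--Soudry and Godement--Jacquet \cite{GJ}. For $n=2$, Wu \cite{Wu} studied products of Eisenstein series through Schwartz functions on matrices. Splitting a theta series by rank goes back at least to Koecher \cite{Ko}. Subtracting Eisenstein series and discarding pure powers are the regularization devices of Zagier \cite{Za} and Michel--Venkatesh \cite[\S4.3]{MV}; see Nelson \cite{Ne} for the diagonal torus.

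\part{Preliminaries}

\section{Notation and Standard Facts}\label{sec:notation}

\subsection{Groups and measures}

Put $G=\GL_n$, $H=\GL_2$ and $\bar H=\PGL_2$. Write $[G]=G(F)\bs G(\A)$ and $|g|=|\det g|$; a superscript $1$ means $|g|=1$. The standard maximal compact subgroups $K\subset G(\A)$ and $K_2\subset H(\A)$ have volume one. Let $Q_j\subset G$ be the standard parabolic of type $(j,n-j)$. The standard rows in $F^n$ are $e_j$, and the standard columns in $F^2$ are $\epsilon_1,\epsilon_2$.

In $H$ we use the diagonal torus $T$, the upper and lower unipotent groups $N=\{n(b)\}$ and $N^-$, the Borel subgroup $B=TN$, the nontrivial permutation matrix $w$, and $a(y)=\diag(y,1)$. Put $\tilde h=\diag(\mathrm I_{n-2},h)$. We embed $\R_+$ diagonally at infinity so that $|r|=r$. For an idele or an invertible matrix $x$, put
\[
m(x)=\min(|x|,|x|^{-1}).
\]

Additive measures are self-dual for the standard character $\psi$ of $F\bs\A$. Multiplicative measures give $\mathfrak o_v^\times$ volume one, and are $\zeta_v(1)dy/|y|$ at infinity. Measures on general linear groups come from the Iwasawa decomposition. Thus $dh=|y|^{-1}d^\times c\,db\,d^\times y\,dk$ for $h=c\,n(b)a(y)k$. The measure $dz$ includes the factor $1/2\pi i$. Put $V_j=\vol([\GL_j]^1)$. Then $\vol([\bar H])=2V_2/V_1$, and we set
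\[
\V=V_{n-2}V_2/\vol([\bar H])=\tfrac12V_1V_{n-2}.
\]

Define $\Ht(c\,n(b)a(y)k)=|y|$, and $\|ck\epsilon_1\|=|c|$ for $c\in\A^\times$, $k\in K_2$. Then $\|h^{-1}\epsilon_1\|^{-2}=|h|\Ht(h)$. The spherical Eisenstein series on $H$ differs from its constant term by a rapidly decreasing function, so
\begin{equation}\label{eq:height}
\sum_{1\ne\gamma\in B(F)\bs H(F)}\Ht(\gamma h)^p\ll\Ht(h)^{1-p}\qquad(p>1,\ \Ht(h)\gg1).
\end{equation}

\subsection{Schwartz functions and sections}

For $\Phi\in\mathcal S(\A^n)$ we have the lattice point bound
\begin{equation}\label{eq:lattice}
\sum_{0\ne x\in F^n}|\Phi(cx)|\ll_p|c|^{-p}\qquad(c\in\A^\times,\ p\ge n).
\end{equation}
Here and below, implied constants depend on Schwartz functions through continuous seminorms. Define, by meromorphic continuation where necessary,
\begin{equation}\label{eq:f}
f_{s,\Phi}(g)=|g|^{\frac12+s}\int_{\A^\times}\Phi(ce_ng)|c|^{n(\frac12+s)}\,d^\times c
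\end{equation}
and $\M f_s(g)=\int_{\A^{n-1}}f_s\big(\left(\begin{smallmatrix}0&\mathrm I_{n-1}\\1&x\end{smallmatrix}\right)g\big)dx$. Tate's functional equation, applied to $c\mapsto\int\Phi((c,x)g)\,dx$, gives
\begin{equation}\label{eq:Mf}
\M f_{s,\Phi}(g)=|g|^{s-\frac12}\int_{\A^\times}\widehat\Phi(ce_1g^{-\top})|c|^{n(\frac12-s)}\,d^\times c.
\end{equation}
For a section induced from $P$, the symbol $\Eis$ denotes the continuation of its sum over $P(F)\bs G(F)$. The parabolic is $Q_{n-1}$ for $f_s$ and $\bar ff_s$, it is $Q_1$ for $\M\bar f\cdot\M f_s$, and it is $Q_1\cap Q_{n-1}$ for the two mixed products.

\subsection{Spectral data and local periods}

The letter $\pi$ denotes either a cuspidal $\sigma\subset L^2([\bar H])$, or the space $\pi_{\chi,z}$ of Eisenstein series $\Eis(e,z)$ with $e\in\chi\boxplus\chi^{-1}$ and $z\in i\R$. In the second case we put $\|\Eis(e,z)\|_\pi^2=2V_1\int_{K_2}|e|^2$ and omit the null set $z=0$. The Plancherel measure is then $\int d\pi=\sum_\sigma+\sum_\chi\int_{i\R}dz$. All orthonormal bases $\B(\cdot)$ consist of vectors isotypic under the maximal compact subgroup, and are flat in $z$.

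Let $I(\pi)=\1_{n-2}\boxplus\pi$. Its elements are the functions on $G(\A)$ satisfying
\[
\varphi\left(\begin{pmatrix}g'&*\\&h\end{pmatrix}k\right)=\delta^{1/2}\varphi_k(h),\qquad\delta=|g'|^2|h|^{2-n},\quad\varphi_k\in\pi.
\]
By induction in stages, $I(\pi_{\chi,z})$ is identified with $\1_{n-2}\boxplus\chi\boxplus\chi^{-1}$ at the parameter $(0,z,-z)$. The usual inner product integrates over $K$ and over the norm one adelic quotients of the Levi factors. In both cases it gives
\[
\|\varphi\|^2=\V\int_K\|\varphi_k\|_\pi^2\,dk,
\]
by the definition of $\V$ and the identity $2V_1\V=V_{n-2}V_1^2$. For $K$-finite $\varphi$, Langlands' theorem \cite[Theorem 7.2]{Ar} says that $\Eis(\delta^{\mu/n}\bar\varphi)$ is meromorphic in $\mu$ and regular at $0$. Its value there, written $\Eis(\bar\varphi)$, is the series in Theorem \ref{thm}.

Put $\ell^S(\sigma)=\sqrt{L^S(1,\sigma,\mathrm{Ad})}$ and $\ell^S(\pi_{\chi,z})=L^S(1+2z,\chi^2)$. For $\eta\in\pi$ spherical outside $S$, define $W_{\eta,S}$ by
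\[
\int_{F\bs\A}\eta(n(b)h)\bar\psi(b)\,db=\ell^S(\pi)^{-1}W_{\eta,S}(h_S)\prod_{v\notin S}W_v^\circ(h_v),
\]
where $W_v^\circ$ is spherical and $W_v^\circ(1)=1$. In the Eisenstein case $W_{\eta,S}$ is the Jacquet integral at $S$. The local components of $\pi$ are generic and unitary, so for some $\varepsilon>0$
\begin{equation}\label{eq:whittaker}
W_{\eta,S}(a(y)k)\ll_\eta\prod_{v\in S}\min(|y|_v,|y|_v^{-1})^\varepsilon;
\end{equation}
see \cite[\S3.2]{MV}. Let $f_S$ be the $S$-adic version of \eqref{eq:f} at $s=0$, and put $\W(f_S)(g)=\int_{F_S}f_S(\tilde w\,\widetilde{n(b)}g)\bar\psi(b)\,db$. The local period is
\begin{equation}\label{eq:period}
\P_S(\varphi,f)=\int_{K_S}\int_{N(F_S)\bs\bar H(F_S)}W_{\varphi_k,S}(h)\,\overline{\W(f_S)(\tilde hk)}\,f_S(\tilde hk)\,|h|^{\frac{n-2}2}\,dh\,dk.
\end{equation}
For $\pi=\pi_{\chi,z}$ it is written $\P_S(z,\varphi,f)$. This is the period of \cite{DJN}, whose partial Whittaker function of $\varphi$ at $\tilde hk$ is $|h|^{-(n-2)/2}W_{\varphi_k,S}(h)$.

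\section{Auxiliary Results for $\GL_1$ and $\GL_2$}

We use Riemann's method of continuation in the following form. It applies to functions on $[\GL_1]$ or $[H]$ after integration over the norm one part.

\begin{lem}\label{lem:mellin}
Let $b_1,b_2$ be functions on $\R_+$ such that $b_2(r)-b_1(r)$ is a finite sum $\sum_jc_jr^{\lambda_j}$. Suppose that the transforms $\int_0^\infty b_i(r)r^u\,d^\times r$ converge absolutely on two vertical strips, the first to the left of the second. Then both are restrictions of
\[
\int_0^1b_1(r)r^u\,d^\times r+\int_1^\infty b_2(r)r^u\,d^\times r+\sum_j\frac{c_j}{u+\lambda_j},
\]
which is meromorphic on the convex hull of the strips.
\end{lem}

\begin{proof}
The integral $\int_1^\infty(b_1-b_2)r^u\,d^\times r$ converges absolutely on the first strip, and $\int_0^1(b_2-b_1)r^u\,d^\times r$ does so on the second. Each equals the displayed sum over $j$.
\end{proof}

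Let $A$ be a smooth function on $[\bar H]$ of a fixed level, with all right derivatives bounded. Let $A^\res$ be its projection to the span of the characters $\chi\circ\det$, $\chi^2=1$. The spectral theorem (\cite{GeJ}, \cite[\S2.2]{MV}) gives
\begin{equation}\label{eq:spectral}
A=A^\res+\int\sum_{\eta\in\B(\pi)}\langle A,\eta\rangle\,\eta\,d\pi,
\end{equation}
with absolute and locally uniform convergence. Subscripts $N$ and $N^-$ denote constant terms. Let $\Delta\ge1$ be the usual elliptic Laplacian, built from the Casimir operators of $H(F_\infty)$ and its maximal compact subgroup. Write $\Delta\eta=\lambda_\eta\eta$.

\begin{lem}\label{lem:bounds}
For sufficiently large $d$, uniformly in $k\in K_2$,
\begin{align*}
\int\sum_\eta|\langle A,\eta\rangle\,\eta_N(a(y)k)|\,d\pi&\ll|y|^{1/2}\|\Delta^dA\|_2&&\text{for all }y,\\
\int\sum_\eta|\langle A,\eta\rangle\,(\eta-\eta_N)(a(y)k)|\,d\pi&\ll|y|^{-1/2}\|\Delta^dA\|_2&&\text{for }|y|\ge1.
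\end{align*}
\end{lem}

\begin{proof}
Only Eisenstein series enter the first bound. The constant term formula and the unitarity of the intertwiner give $\eta_N(a(y)k)\ll\lambda_\eta^{O(1)}|y|^{1/2}$. At a fixed level, $\sum_\chi\int\sum_\eta\lambda_\eta^{-d}\,dz$ is finite for large $d$. Now apply Cauchy--Schwarz and Plancherel.

For the second bound, let $A'$ be any smooth $L^2$-vector of the given level. Sobolev's inequality bounds each derivative of $A'$ on a Siegel set by a Sobolev norm times a fixed power of the height. Approximation by the constant term \cite[Lemma I.2.10]{MW} therefore gives
\[
(A'-A'_N)(a(y)k)\ll|y|^{-1/2}\|\Delta^dA'\|_2.
\]
Take $A'=\int\sum_\eta c(\eta)\eta\,d\pi$, where $|c(\eta)|=|\langle A,\eta\rangle|\1_{\lambda_\eta\le L}$ and the phases make every term on the left nonnegative. Plancherel gives $\|\Delta^dA'\|_2\ll\|\Delta^dA\|_2$. Let $L\to\infty$.
\end{proof}

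For $K_2$-finite $\eta\in\pi$ and $|\Re u|<\frac12$, put
\[
\eta^\flat(y)=(\eta-\eta_N-\eta_{N^-})(a(y)),\qquad\Z(\eta,u)=\int_{[\GL_1]}\eta^\flat(y)|y|^u\,d^\times y.
\]
We have $\eta(a(y))=\eta(a(y^{-1})w)$ and $\eta_{N^-}(a(y))=\eta_N(a(y^{-1})w)$. Hence $\eta^\flat(y)\ll_\eta m(y)^{1/2}$, and Lemma \ref{lem:bounds} gives
\begin{equation}\label{eq:flat}
\int\sum_\eta|\langle A,\eta\rangle\,\eta^\flat(y)|\,d\pi\ll m(y)^{1/2}\|\Delta^dA\|_2.
\end{equation}
By Lemma \ref{lem:mellin}, $\Z(\eta,u)$ continues the Hecke integral $\int(\eta-\eta_N)(a(y))|y|^u\,d^\times y$ from large $\Re u$. That integral unfolds to the Mellin transform of the Whittaker function, whose unramified factors are $L_v(\frac12+u,\pi)$. So for $\eta$ spherical outside $S$, using \eqref{eq:whittaker},
\begin{equation}\label{eq:hecke}
\Z(\eta,0)=\frac{L^S(\frac12,\pi)}{\ell^S(\pi)}\int_{F_S^\times}W_{\eta,S}(a(y))\,d^\times y.
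\end{equation}

\part{The Regularized Spectral Expansion}

\section{The Bounded Kernel}

The goal of this section is to define $\kappa$ and to estimate it. We take Fourier transforms on $M_{2\times n}(\A)$ with respect to $\psi(\operatorname{tr}XY^\top)$. Let $\mathcal S_0$ be the space of Schwartz functions $\Psi$ with $\Psi(0)=\widehat\Psi(0)=0$. It is stable under the commuting actions
\[
(h\Psi)(X)=|h|^{-n/2}\Psi(h^{-1}X),\qquad(g\Psi)(X)=\Psi(Xg)
\]
of $H(\A)$ and $G(\A)^1$. For $\Psi\in\mathcal S_0$ define functions on $[H]$ by
\[
\theta_j(h)=\sum_{\substack{X\in M_{2\times n}(F)\\ \operatorname{rank}X=j}}(h\Psi)(X),\qquad
R(h)=\sum_{\xi\in\mathbb P^1(F)}\int_{\A^n}(h\Psi)(\xi x)\,dx,
\]
and put $\theta=\theta_1+\theta_2$. Here $\xi$ is a column and $x$ is a row. The term of $R$ with $\xi=\gamma^{-1}\epsilon_1$ is $O(\Ht(\gamma h)^{n/2})$, so the series converges because $n>2$. Note that $R$ is invariant under the center.

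A superscript $\vee$ means that $(\Psi,h)$ is replaced by $(\widehat\Psi,h^{-\top})$. Poisson summation says that $\theta^\vee=\theta$. Also $R^\vee=R$, because the integral of a function over the subspace $\xi\A^n$ equals the integral of its Fourier transform over the annihilator $\xi^\perp\A^n$. Therefore
\[
\kappa:=\theta-\theta_1-\theta_1^\vee+R=\theta_2-(\theta_1-R)^\vee\qquad\text{satisfies}\qquad\kappa^\vee=\kappa.
\]
We will also consider functions of the two rows of $X$ of the form
\begin{equation}\label{eq:product}
\Psi=\Phi_1\otimes\Phi_2,\qquad\Phi_i(0)=\widehat\Phi_i(0)=0\quad(i=1,2).
\end{equation}
For these, $\theta(\diag(t_1,t_2))$ is a product of two theta series. By \eqref{eq:lattice} and Poisson summation, each decays rapidly as $|t_i|\to0$ and as $|t_i|\to\infty$.

\begin{prop}\label{prop:kernel}
\textup{(a)} For $\Psi\in\mathcal S_0$ we have $\kappa(h)\ll m(h)^{1/4}$ on $[H]$.

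\textup{(b)} Assume \eqref{eq:product}, and let $t=\diag(t_1,t_2)$ and $y=t_1/t_2$. Then
\[
\theta_1(t)-\1_{|t|\ge1}R(t),\qquad\theta_1^\vee(t)-\1_{|t|<1}R(t),\qquad\kappa(t)
\]
are all $O(m(t)^{1/4}m(y)^{1/4})$, and $R(t)\ll m(y)^{1/2}$.
\end{prop}

\begin{proof}
Applying \eqref{eq:lattice} to each row gives
\begin{equation}\label{eq:rows}
\sum_{X\text{ with no zero row}}|(t\Psi)(X)|\ll|t_1|^{p_1}|t_2|^{p_2}\qquad(p_1,p_2\ge n/2).
\end{equation}
By reduction theory, $H(\A)=H(F)T(\A)\Omega$ with $\Omega$ compact. A matrix of rank two has no zero row, so for all $h$
\begin{equation}\label{eq:ranktwo}
\sum_{\operatorname{rank}X=2}|(h\Psi)(X)|\ll|h|^p\qquad(p\ge n/2).
\end{equation}

Grouping the matrices of rank one by their column space gives
\begin{equation}\label{eq:beta}
(\theta_1-R)(h)=|h|^{-n/2}\sum_{\xi\in\mathbb P^1(F)}\beta_\Psi(h^{-1}\xi),
\end{equation}
where
\begin{equation}\label{eq:betabound}
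\beta_\Psi(\xi):=\sum_{x\in F^n}\Psi(\xi x)-\int_{\A^n}\Psi(\xi x)\,dx\ll\min(1,\|\xi\|^{-n}).
\end{equation}
Indeed, the bound $\|\xi\|^{-n}$ follows from \eqref{eq:lattice}. The bound $1$ follows from \eqref{eq:lattice} after Poisson summation, since the integral cancels the zero frequency.

In particular $\beta_\Psi(\xi)\ll\|\xi\|^{-5/2}$. Let $|h|\ge1$, and move $h$ by $H(F)$ so that $\Ht(h)\gg1$. The term $\xi=\epsilon_1$ of \eqref{eq:beta} is $O(|h|^{-n/2})$. By \eqref{eq:height}, the other terms contribute
\begin{equation}\label{eq:tail}
\ll|h|^{5/4-n/2}\Ht(h)^{-1/4}\le|h|^{-1/4}\Ht(h)^{-1/4}.
\end{equation}
Thus $\theta_1-R\ll|h|^{-1/4}$ for $|h|\ge1$, and dually $(\theta_1-R)^\vee\ll|h|^{1/4}$ for $|h|\le1$. Together with \eqref{eq:ranktwo}, this proves (a) for $|h|\le1$. The identity $\kappa^\vee=\kappa$ gives the other half.

For (b) we may assume $|y|\ge1$, after exchanging the rows. Now $\Psi$ vanishes on matrices with a zero row, so the term $\xi=\epsilon_1$ is absent from $\theta_1(t)$ and $R(t)$. Hence \eqref{eq:height} bounds $R(t)$, and \eqref{eq:tail} bounds the first function when $|t|\ge1$. When $|t|<1$, use \eqref{eq:rows} with $(p_1,p_2)=(n-\frac14,n+\frac14)$. The second function is handled by duality. Finally, $\kappa(t)$ is the rapidly decreasing function $\theta(t)$ minus these two.
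\end{proof}

For a function $\Lambda$ on $[H]$ put
\[
\Lambda^\mu(h)=\int_{[\GL_1]}\Lambda(ch)\,|\det(ch)|^{-\mu}\,d^\times c
\]
whenever this converges. Right derivatives of $\kappa$ are the kernels of other elements of $\mathcal S_0$. So for $|\Re\mu|<\frac14$, the function $\kappa^\mu$ on $[\bar H]$ is holomorphic in $\mu$ and has bounded derivatives. By \eqref{eq:flat}, for $|\Re u|<\frac12$ the expression
\[
J_\pi(\Psi;\mu,u)=\sum_{\eta\in\B(\pi)}\langle\kappa^\mu,\eta\rangle\,\Z(\eta,u)
\]
is integrable in $\pi$. Write $J_\pi(\Psi)=J_\pi(\Psi;0,0)$. On functions of a fixed $H$-level there is a continuous seminorm $\nu$ such that
\begin{equation}\label{eq:J}
\int|J_\pi(\Psi)|\,d\pi\le\nu(\Psi).
\end{equation}

\section{The Degenerate Terms}

In this section we integrate over the torus. Assume \eqref{eq:product} and put
\[
f^{(i)}=f_{s_i,\Phi_i},\qquad\mu=\tfrac n2(s_1+s_2),\qquad u=\tfrac n2(s_2-s_1).
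\]
Let $D$ be the domain $|\Re\mu|,|\Re u|<\frac14$.

\begin{prop}\label{prop:expansion}
The functions
\begin{align*}
\mathbf E(s_1,s_2)&=\Eis(f^{(1)}f^{(2)})+\Eis(\M f^{(1)}\cdot\M f^{(2)}),\\
\mathbf F(s_1,s_2)&=\Eis(\M f^{(1)}\cdot f^{(2)})+\Eis(f^{(1)}\cdot\M f^{(2)})
\end{align*}
are holomorphic on $D$, and of moderate growth in $g$ locally uniformly on $D$. At every $g\in G(\A)^1$ we have, on $D$,
\[
\Eis(f^{(1)})\Eis(f^{(2)})=\mathbf E(s_1,s_2)+\mathbf F(s_1,s_2)+\int J_\pi(g\Psi;\mu,u)\,d\pi.
\]
\end{prop}

Replacing $\Phi_i$ by $\Phi_i(\,\cdot\,g)$ reduces the proof to $g=1$. Moderate growth will be automatic, since the seminorms of these translates grow polynomially on a Siegel set. Put
\[
\omega(t)=|t_1|^{-ns_1}|t_2|^{-ns_2}=|t|^{-\mu}|y|^u.
\]
By \eqref{eq:f} and the rapid decay of $\theta$ on $[T]$, for all $s_1,s_2$,
\begin{equation}\label{eq:start}
\Eis(f^{(1)})\Eis(f^{(2)})=\int_{[T]}\theta\,\omega.
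\end{equation}

\subsection{The terms of rank one}

\begin{lem}\label{lem:E}
On $D$ we have $\mathbf E(s_1,s_2)=\int_{[T]}(\theta-\kappa)\,\omega$, and this integral is holomorphic.
\end{lem}

\begin{proof}
Group the matrices of rank one by their row space. Those with a zero row contribute nothing, so
\[
\int_{[T]}\theta_1\omega=\sum_{x\in\mathbb P^{n-1}(F)}\prod_{i=1}^2\int_{\A^\times}\Phi_i(cx)|c|^{n(\frac12+s_i)}\,d^\times c=\Eis(f^{(1)}f^{(2)}).
\]
This converges absolutely on $D\cap\{\Re\mu>0\}$, where $n(\frac12+\Re s_i)>1$ and $\Re(s_1+s_2)>0$. In the same way, \eqref{eq:Mf} gives $\int_{[T]}\theta_1^\vee\omega=\Eis(\M f^{(1)}\cdot\M f^{(2)})$ on $D\cap\{\Re\mu<0\}$. Since $R$ is invariant under the center, there is a single holomorphic function $C(u)$ such that, on these respective domains,
\begin{align*}
\int_{[T]}(\theta_1-\1_{|t|\ge1}R)\,\omega&=\Eis(f^{(1)}f^{(2)})-C(u)/\mu,\\
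\int_{[T]}(\theta_1^\vee-\1_{|t|<1}R)\,\omega&=\Eis(\M f^{(1)}\cdot\M f^{(2)})+C(u)/\mu.
\end{align*}
Both left sides are holomorphic on all of $D$ by Proposition \ref{prop:kernel}(b). Add them.
\end{proof}

\subsection{The constant terms}

Put $A=\kappa^\mu$ and
\begin{align*}
A^+(y)&=A_N(a(y))-\1_{|y|\le1}A^\res(a(y)),\\
A^-(y)&=A_{N^-}(a(y))-\1_{|y|>1}A^\res(a(y)).
\end{align*}

\begin{lem}\label{lem:F}
On $D$ we have $\mathbf F(s_1,s_2)=\int_{[\GL_1]}(A^++A^-)(y)|y|^u\,d^\times y$, and this integral is holomorphic.
\end{lem}

\begin{proof}
For $|y|\le1$, the first bound of Lemma \ref{lem:bounds} gives $A^+(y)\ll|y|^{1/2}$. For $|y|>1$, the second bound and Proposition \ref{prop:kernel}(b) give $A^+(y)\ll|y|^{-1/4}$. By symmetry, both $A^\pm$ are $O(m(y)^{1/4})$. Their Mellin transforms are therefore holomorphic on $D$.

To identify them, let $0<\Re\mu<\frac14$. After Poisson summation in the first row, $n(b)$ multiplies the term of $\theta$ indexed by $(x',x)$ by $\psi(\pm b\,x'x^\top)$. Hence
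\[
\theta_N(t)=|y|^{n/2}\sum_{x'x^\top=0}\widehat\Phi_1(t_1x')\Phi_2(t_2^{-1}x),
\]
where only nonzero $x',x\in F^n$ contribute. The orthogonal pairs of lines are spanned by $(e_1\gamma^{-\top},e_n\gamma)$ with $\gamma\in(Q_1\cap Q_{n-1})(F)\bs G(F)$. So \eqref{eq:f} and \eqref{eq:Mf} give
\begin{equation}\label{eq:mixed}
\int_{[\GL_1]}\theta^\mu_N(a(y))|y|^u\,d^\times y=\int_{[T]}\theta_N\omega=\Eis(\M f^{(1)}\cdot f^{(2)}).
\end{equation}
By \eqref{eq:lattice} this converges absolutely if $\Re s_1<-\frac12$ and $\Re s_2>\frac12$, which holds for large $\Re u$.

Next, $\theta^\mu-A=\theta_1^\mu+((\theta_1-R)^\vee)^\mu$. These two terms are the sums over $\xi\in\mathbb P^1(F)$ of
\begin{gather*}
|h|^{-\frac n2-\mu}\int_{[\GL_1]}\sum_{x\in F^n}\Psi(ch^{-1}\xi x)|c|^{n+2\mu}\,d^\times c,\\
|h|^{\frac n2-\mu}\int_{[\GL_1]}\beta_{\widehat\Psi}(ch^\top\xi)|c|^{n-2\mu}\,d^\times c.
\end{gather*}
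The integrals converge by \eqref{eq:lattice} and \eqref{eq:betabound}. For $\xi=\epsilon_1$ and $\xi=\epsilon_2$ respectively, they transform under $B(\A)$ like $\Ht^{n/2+\mu}$ and $\Ht^{n/2-\mu}$. Both exponents have real part greater than $1$. So $\theta^\mu-A$ is a sum of two absolutely convergent Eisenstein series on $H$. Its constant term at $a(y)$ is a combination of the powers $|y|^{n/2\pm\mu}$ and $|y|^{1-n/2\mp\mu}$, with coefficients holomorphic in $\mu$.

Lemma \ref{lem:mellin} now continues \eqref{eq:mixed}, jointly in $(\mu,u)$, to the strip $0<\Re u<\frac14$. There it equals $\int A_N(a(y))|y|^u\,d^\times y$. Exchanging the rows gives the corresponding statement for $N^-$ on $-\frac14<\Re u<0$. Since $A^\res$ is invariant under $a(\R_+)$, there is a single holomorphic function $C'(\mu)$ such that
\begin{align*}
\int A^+(y)|y|^u\,d^\times y&=\Eis(\M f^{(1)}\cdot f^{(2)})-C'(\mu)/u,\\
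\int A^-(y)|y|^u\,d^\times y&=\Eis(f^{(1)}\cdot\M f^{(2)})+C'(\mu)/u.
\end{align*}
Both identities continue to $D$. Add them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
By \eqref{eq:start} and Lemma \ref{lem:E},
\[
\Eis(f^{(1)})\Eis(f^{(2)})-\mathbf E(s_1,s_2)=\int_{[T]}\kappa\,\omega=\int_{[\GL_1]}A(a(y))|y|^u\,d^\times y.
\]
Subtracting from \eqref{eq:spectral} its constant terms along $N$ and $N^-$ gives
\[
A(a(y))=A^+(y)+A^-(y)+\int\sum_\eta\langle A,\eta\rangle\,\eta^\flat(y)\,d\pi.
\]
Integrate against $|y|^u$, using Lemma \ref{lem:F} and \eqref{eq:flat}.
\end{proof}

\section{The Spectral Terms}\label{sec:spectral}

It remains to compute $J_\pi$ for one $\pi$ at a time. Let $\Psi=\Psi_S\otimes\bigotimes_{v\notin S}\1_{M_{2\times n}(\mathfrak o_v)}$ belong to $\mathcal S_0$. The kernel of $g\Psi$ is spherical outside $S$, so only $\pi$ unramified outside $S$ occur. For $K$-finite $\varphi\in I(\pi)$ spherical outside $S$, put
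\[
\P^\mu(\varphi,\Psi)=\int_{K_S}\int_{F_S^\times}\int_{H(F_S)}\Psi_S((0\ x)k)\,|x|^{\frac n2+\mu}\,W_{\varphi_k,S}(a(y)x)\,dx\,d^\times y\,dk.
\]
Here $(0\ x)$ is the $2\times n$ matrix with last block $x$ and zeros elsewhere.

\begin{prop}\label{prop:term}
If $\Psi$ is $K_2\times K$-finite and $g\in G(\A)^1$, then
\[
J_\pi(g\Psi)=\V\,\frac{L^S(\frac{n-1}2,\pi)L^S(\frac12,\pi)}{\ell^S(\pi)}\sum_{\varphi\in\B(I(\pi))}\Eis(\bar\varphi)(g)\,\P^0(\varphi,\Psi),
\]
and the sum is finite.
\end{prop}

We need two lemmas, neither of which requires finiteness of $\Psi$.

\begin{lem}\label{lem:local}
For $\Re\mu>1-\frac n2$ the integral $\P^\mu(\varphi,\Psi)$ converges absolutely, is holomorphic in $\mu$, and is continuous in $\Psi_S$. Moreover, $\P^0(\varphi,\bar\Phi\otimes\Phi)=\P_S(\varphi,f)$.
\end{lem}

\begin{proof}
Write $a(y)x=ch$ with $c$ central, and put $t=c\,a(y)^{-1}$. The integral becomes
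\[
\int_{K_S}\int_{\bar H(F_S)}W_{\varphi_k,S}(h)\int_{T(F_S)}\Psi_S((0\ th)k)\,|th|^{\frac n2+\mu}\,dt\,dh\,dk.
\]
For $h=n(b)a(y)k'$ the rows of $h$ are $(y,b)k'$ and $(0,1)k'$. So the inner integral, taken with absolute values, is
\[
\ll\prod_{v\in S}\max(1,|b/y|_v)^{-\frac n2-\Re\mu}.
\]
Its integral against $db/|y|$ is bounded, and the $y$-integral converges by \eqref{eq:whittaker}. This proves the first assertion.

For $\mu=0$ and $\Psi=\bar\Phi\otimes\Phi$, the inner integral equals $|h|^{\frac n2-1}\overline{f_S(\tilde w\tilde hk)}f_S(\tilde hk)$. Integrating over $N(F_S)$ first gives \eqref{eq:period}.
\end{proof}

\begin{lem}\label{lem:coefficient}
For $\eta\in\B(\pi)$, the function $\langle\kappa^\mu,\eta\rangle$ is the meromorphic continuation of $\int_{[H]}\theta_2(h)\overline{\eta(h)}|h|^{-\mu}\,dh$ from $\Re\mu>n/2$.
\end{lem}

\begin{proof}
We have $\langle\kappa^\mu,\eta\rangle=\int_{[H]}\kappa\,\bar\eta\,|h|^{-\mu}\,dh$. Since $\eta$ is integrable on $[\bar H]$, the two integrals converge on their respective domains by Proposition \ref{prop:kernel}(a) and \eqref{eq:ranktwo}. For central $r\in\R_+$, the dual of \eqref{eq:beta} unfolds to
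\[
\int_{[H]^1}(\theta_2-\kappa)(rh)\overline{\eta(h)}\,dh=r^n\int_{K_2}\int_{\substack{t\in[T]\\|t|=1}}\beta_{\widehat\Psi}(rt_2k^\top\epsilon_2)\,\overline{\eta_N(tk)}\,|t_2|^2\,dt\,dk.
\]
This converges absolutely by \eqref{eq:betabound}, as $\eta_N(tk)\ll|t_2|^{-1}$. It vanishes if $\eta$ is cuspidal. If $\eta\in\pi_{\chi,z}$, the substitution $t\mapsto t\diag(r,r^{-1})$ shows that it is a combination of $r^{n-1\pm2z}$. Apply Lemma \ref{lem:mellin} in the variable $|h|^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:term}]
The sum defining $J_\pi(g\Psi;\mu,0)$ is finite, so Lemma \ref{lem:coefficient} continues it to large $\Re\mu$. Each rational matrix of rank two is uniquely $(0\ x)\gamma$, with $x\in H(F)$ and $\gamma$ in a set of representatives for $Q_{n-2}(F)\bs G(F)$. Unfolding, which \eqref{eq:ranktwo} justifies, turns the continuation into $\sum_\gamma\Xi(\gamma g)$, where
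\[
\Xi(g)=|g|^{1+\frac{2\mu}n}\sum_\eta\Z(\eta,0)\int_{H(\A)}\Psi((0\ x)g)\,|x|^{\frac n2+\mu}\,\overline{\eta(x^{-1})}\,dx.
\]
For $k\in K$ consider the Godement--Jacquet operator
\[
\mathcal T_k=\int_{H(\A)}\Psi((0\ x)k)\,|x|^{\frac n2+\mu}\,\pi(x)\,dx.
\]
The substitution $x\mapsto xh^{-1}$ gives
\[
\Xi\left(\begin{pmatrix}g'&*\\&h\end{pmatrix}k\right)=\delta^{\frac12+\frac\mu n}\sum_\eta\Z(\eta,0)\,\overline{(\mathcal T_k^*\eta)(h)}.
\]
Thus $\delta^{-\mu/n}\Xi$ is a $K$-finite vector of $\overline{I(\pi)}$, spherical outside $S$. Its coefficient along $\bar\varphi$ is
\[
\V\int_K\sum_\eta\Z(\eta,0)\langle\varphi_k,\mathcal T_k^*\eta\rangle_\pi\,dk=\V\int_{K_S}\Z(\mathcal T_k\varphi_k,0)\,dk.
\]
At $v\notin S$, the operator $\int\1_{M_2(\mathfrak o_v)}(x)|x|^{s+1/2}\pi_v(x)\,dx$ multiplies the spherical vector by $L_v(s,\pi)$; see \cite[Lemma 6.10]{GJ}. Together with \eqref{eq:hecke}, this gives
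\[
\sum_\gamma\Xi(\gamma g)=\V\,\frac{L^S(\frac{n-1}2+\mu,\pi)L^S(\frac12,\pi)}{\ell^S(\pi)}\sum_\varphi\Eis(\delta^{\mu/n}\bar\varphi)(g)\,\P^\mu(\varphi,\Psi).
\]
The sum is finite. Every factor is meromorphic for $\Re\mu>1-\frac n2$ and regular at $\mu=0$, since $z=0$ has been excluded. Put $\mu=0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of Theorem \ref{thm}]
We first arrange that $\Phi(0)=\widehat\Phi(0)=0$. For $r\in\R_+$, the dilation $\Phi\mapsto r^{n/2}\Phi(r\,\cdot\,)$ changes only $\Phi_\infty$. It multiplies $f_s$ by $r^{-ns}$, and it multiplies $\Phi(0)$ and $\widehat\Phi(0)$ by the values of $r^{-ns}$ at $s=-\frac12$ and $s=\frac12$. A real linear combination of dilations therefore multiplies $f_s$ by
\[
q(s)=\frac{(1-2^{s-1/2})(1-2^{-s-1/2})}{(1-2^{-1/2})^2}
\]
and makes both values zero. As $q(0)=1$, it changes neither $f$, nor $f_S$, nor the existence and values of the two limits.

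Now take $\Psi=\bar\Phi\otimes\Phi$. By central invariance it suffices to consider $g\in G(\A)^1$. Proposition \ref{prop:expansion} at $(s_1,s_2)=(0,s)$ shows that the limits exist, pointwise and as distributions, and that
\[
|\Eis(f)(g)|^2=\mathbf E(g)+\mathbf F(g)+\int J_\pi(g\Psi)\,d\pi.
\]

Decompose $\Psi=\sum_{\rho,\tau}\Psi_{\rho,\tau}$ according to the types $\rho$ of $K_2$ and $\tau$ of $K$. The isotypic expansion of a smooth vector converges absolutely in every continuous seminorm \cite[\S4.4.2]{Wa}. By \eqref{eq:J} we may insert it into the last integral, and on a Siegel set
\begin{equation}\label{eq:majorant}
\sum_{\rho,\tau}\int|J_\pi(g\Psi_{\rho,\tau})|\,d\pi\le\sum_{\rho,\tau}\nu(g\Psi_{\rho,\tau})\ll\|g\|^{O(1)}.
\end{equation}

Apply Proposition \ref{prop:term} to each $\Psi_{\rho,\tau}$. The pairing $\P^0$ is $K_S$-invariant, so only the finitely many $\varphi$ with $\bar\varphi$ of type $\tau$ occur. For these $\varphi$, invariance and Lemma \ref{lem:local} give
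\[
\sum_\rho\P^0(\varphi,\Psi_{\rho,\tau})=\P^0(\varphi,\Psi)=\P_S(\varphi,f).
\]
Consequently
\[
|\Eis(f)|^2=\mathbf E+\mathbf F+\V\int\frac{L^S(\frac{n-1}2,\pi)L^S(\frac12,\pi)}{\ell^S(\pi)}\sum_\tau\sum_{\bar\varphi\text{ of type }\tau}\Eis(\bar\varphi)\P_S(\varphi,f)\,d\pi.
\]
Since $L^S(s,\pi_{\chi,z})=\prod_\pm L^S(s\pm z,\chi^{\pm1})$, this is the stated identity. By \eqref{eq:majorant} it converges absolutely in $(\pi,\tau)$ and may be integrated term by term against any Schwartz function. Finally, for each $\chi$ and $\tau$ the integrand is meromorphic near $z=0$ and integrable on $i\R$. Hence it has no pole at $z=0$.
\end{proof}

\end{document}
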